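# Tolerating Edge Faults for Free in Sparse Emulators

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many edge failures a $(2k-1)$-emulator of an $n$-node weighted graph can tolerate while having only $O(n^{1+1/k})$ edges, the size used when nothing fails. Bodwin, Dinitz and Nazari [ITCS 2023] showed that $n^{2/(k(k+1))}$ failures can be tolerated "for free" in this sense when $k$ is odd, and that no free fault tolerance exists for $k=2$. They asked whether it exists for any even $k\ge4$. They also asked for its range when $k$ is odd, and in particular for $k=3$, where they placed the threshold between $n^{2/9}$ and $n^{1/3}$.

We show that $n^{1/(2k)}$ failures can be tolerated for free for every fixed $k\ge3$. This settles the question for even $k$, and determines the exponent of the threshold within a factor of $2$ for all $k\geq 3$. Our analysis uses layers that resemble the layered organization of capped walks that Vassilevska Williams and Westover [ITCS 2025] developed for listing cycles. We also prove an unconditional lower bound showing that for $k=3$ the threshold is exactly $\Theta(n^{2/9})$.

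## 1 Introduction

Approximating the distances of a graph by those of a much sparser graph is a basic task in network design. A *spanner* does this with a subgraph. An *emulator* may join any two vertices, and the new edge inherits their distance in the original graph. Every $n$-node weighted graph has a spanner with stretch $2k-1$ and $O(n^{1+1/k})$ edges. Under the Erdős girth conjecture, emulators cannot beat this size by more than a logarithmic factor [ADDJS93].

Chechik, Langberg, Peleg and Roditty [CLPR10] initiated the study of spanners of general graphs that keep their guarantee after $f$ failures. In most versions of this problem, the size must grow polynomially with $f$. For spanners under vertex faults the overhead is $\Theta(f^{1-1/k})$ [BDPW18, BP19]. For spanners under edge faults, and for emulators under vertex faults, it is $\Omega_k(f^{1/2-1/(2k)})$ [BDPW18, BDN22]. These lower bounds assume the girth conjecture.

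Emulators under edge faults, introduced by Bodwin, Dinitz and Nazari [BDN23], are the exception. Let $G=(V,E,w)$ be a weighted graph and let $H$ be a graph on $V$. For $F\subseteq E$, let $H^F$ be $H$ with each edge $st$ given weight $\mathrm{dist}_{G\setminus F}(s,t)$. Then $H$ is an ***$f$-edge fault tolerant ($f$-EFT) $(2k-1)$-emulator*** of $G$ if
$$\mathrm{dist}_{H^F}(u,v)\le(2k-1)\,\mathrm{dist}_{G\setminus F}(u,v)\qquad\text{for all }u,v\in V\text{ and }|F|\le f.$$
This models an overlay network, whose virtual links are rerouted when physical links fail. The following bounds are known.

**Theorem 1** ([BDN23]). *Every $n$-node graph has an $f$-EFT $5$-emulator with $O(n^{4/3}+f^{3/5}n^{6/5}+fn)$ edges. For fixed odd $k$ and $f=O(n^{2/(k(k+1))})$, every $n$-node graph has an $f$-EFT $(2k-1)$-emulator with $O_k(n^{1+1/k})$ edges. On the other hand, $\Omega(fn)$ edges can be necessary for any stretch, and $\Omega(f^{1/2}n^{3/2})$ edges can be necessary for stretch $3$.*

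Let $c_k$ be the supremum of all $c\geq 0$ such that $O_k(n^{1+1/k})$ edges always suffice when $f\le n^c$. Theorem 1 gives
$$c_2=0,\qquad \tfrac29\le c_3\le\tfrac13,\qquad \tfrac{2}{k(k+1)}\le c_k\le\tfrac1k\quad\text{for odd }k.$$
For even $k\ge4$, the best published bounds are inherited from other objects, such as the $O_k(f^{1/2}n^{1+1/k}+fn)$ bound for spanners [BDR22]. They give no free fault tolerance.

Two open questions are posed in [BDN23]. The first, which the authors call perhaps the most pressing, is whether $c_k>0$ for any even $k\ge4$. The second is to find $c_k$ for odd $k$. For the second they suggest three goals: to improve the lower bound $\Omega(1/k^2)$ asymptotically, to improve the upper bound $1/k$ at all, and to determine $c_3$.

### 1.1 Our contributions

Our main result answers the first question for all even $k\ge4$ at once.

**Theorem 2.** *For every fixed $k\ge3$, there is a deterministic polynomial-time algorithm that, given $f\ge1$ and an $n$-node weighted graph, outputs an $f$-EFT $(2k-1)$-emulator with*
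$$O_k\big(n^{1+1/k}+f\,n^{1+1/(2k)}\big)\text{ edges.}$$

Our second result shows that for stretch $5$ the free range in Theorem 1 cannot be extended. It applies to arbitrary emulators and assumes no conjecture.

**Theorem 3.** *For all large $n$ and all $n^{2/9}\le f\le n^{3/8}$, there is an unweighted $n$-node graph whose $f$-EFT $5$-emulators all have*
$$\Omega\big(f^{3/11}n^{14/11}\big)=\Omega\Big(n^{4/3}\cdot\big(f/n^{2/9}\big)^{3/11}\Big)\text{ edges.}$$

Together with Theorem 1, these results meet all three goals in the second question.

**Corollary 4.** *We have $c_3=2/9$, and $1/(2k)\le c_k\le1/k$ for every $k\ge4$.*

Here are the ideas behind Theorem 2.

We use a greedy algorithm whose output has two properties. The first is a form of the strong blocking property of [BDR22], which refines the blocking sets of [BP19]. Call a graph with a total order on its edges ***$(k,g)$-blocked*** if each edge $e=uv$ has a set $F_e$ of at most $g$ lighter edges with the following property: every $u$–$v$ walk of length at most $2k-1$ whose edges are all lighter than $e$ contains an edge of $F_e$. The second property is that all codegrees are small. It comes from the $4$-cycle case of the "double-blocking" observation of [BDN23].

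Our main technical contribution is that these two properties alone restore the Moore bound, up to an additive term.

**Theorem 5.** *Let $k\ge2$ and $g\ge1$ be integers. An $n$-node $(k,g)$-blocked graph with all codegrees at most $g$ has $O(kn^{1+1/k}+k^2g^2n)$ edges.*

The tool for proving this has an analogue in cycle listing. Dahlgaard, Knudsen and Stöckel [DKS17] introduced *capped walks*, in which the first vertex dominates the rest in a fixed order. Vassilevska Williams and Westover [VW25] count such walks using a *layered organization* of the graph. They build layers backwards from the end of the walk, so that all vertices in a layer have about the same number of continuations. A question about long walks then becomes a question about two consecutive layers.

We borrow this terminology and arrange our layers similarly, for an order on edges. The dyadic bucketing in [VW25] loses logarithmic factors, which a claim of free fault tolerance cannot absorb. We therefore obtain regularity by repeatedly peeling off the lightest edges at each vertex, in the spirit of classical arguments for monotone trails [GK73]. Regularity helps in two ways: each vertex reaches many endpoints, and each blocking edge can spoil few of them.

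The new step is a bound on how many endpoints two different vertices can share. We prove it one layer at a time, starting from the codegree bound. It holds up to depth $\lfloor k/2\rfloor$, which covers the longer side of a $k$-walk whose heaviest edge is as central as possible. So, unlike the analysis in [BDN23], ours does not need a walk with an exact middle edge.

For Theorem 3 we take a product of two algebraic graphs. Earlier lower bounds blow up the vertices of a high-girth graph [BDPW18], which amounts to a product with a complete bipartite graph. Blow-ups have huge codegrees, and emulators exploit these. We use a second factor with no $4$-cycles instead. Both factors are derived from Wenger graphs [Wen91], which Bodwin and Lopez [BL26] recently used for lower bounds in a different fault model.

### 1.2 Open Questions

We do not determine $c_k$ exactly for any $k\ge4$, and we do not know whether $c_k<1/k$ for such $k$. For $k=3$, Theorem 2 is weaker than Theorem 1, so there may be room to improve it for larger $k$ as well. For stretch $5$, a gap also remains beyond the free range, between the terms $f^{3/11}n^{14/11}$ and $f^{3/5}n^{6/5}$.

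### 1.3 Paper Outline

Section 2 sets up the layered organization and proves Theorem 5. Section 3 gives the algorithm and deduces Theorem 2, along with a consequence for spanners. Section 4 proves Theorem 3. Appendix A constructs the graphs used in Section 4.

### 1.4 Notations

All graphs are simple and undirected, and weights are nonnegative. We view an edge as the set of its two endpoints. The length of a walk is its number of edges. We write $N(v)$ for the neighborhood of $v$. The *codegree* of two distinct vertices is their number of common neighbors. In a graph with ordered edges, *lighter* and *heavier* refer strictly to that order. We write $[h]=\{1,\dots,h\}$, logarithms are base $2$, and $O_k$ hides factors that depend only on $k$.

## 2 A Layered Organization of Blocked Graphs

This section proves Theorem 5. Fix an $n$-node $(k,g)$-blocked graph $H$ with all codegrees at most $g$, and set
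$$h=\lfloor k/2\rfloor,\qquad \delta=\lceil n^{1/k}\rceil+26kg^2 .$$
We will show that all but $h\delta n$ of the edges each own $\Omega(\delta^{k-1})$ ordered pairs of vertices, and that no pair has two owners. We begin with the layers.

**Lemma 6.** *There are edge sets $E(H)=E_0\supseteq E_1\supseteq\dots\supseteq E_h$, and sets $\Gamma_r(v)\subseteq N(v)$ of size at most $\delta$ for all vertices $v$ and $r\in[h]$, such that:*

1. *$|E_h|\ge|E(H)|-h\delta n$.*
2. *If $a\in\Gamma_r(v)$, then $va\in E_{r-1}$.*
3. *If $v\in e\in E_r$, then $|\Gamma_r(v)|=\delta$, and $va$ is lighter than $e$ for every $a\in\Gamma_r(v)$.*

*Proof.* For $r=1,\dots,h$, let each vertex $v$ select its $\delta$ lightest edges in $E_{r-1}$, or all of them if it has fewer. Let $\Gamma_r(v)$ be the other endpoints of these edges. Let $E_r$ consist of the edges of $E_{r-1}$ that no vertex selected.

Each round removes at most $\delta n$ edges, which gives item 1. Item 2 is immediate. If $v\in e\in E_r$, then $v$ passed over $e$ in round $r$, so it selected $\delta$ lighter edges. ∎

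A ***capped $r$-walk*** is a walk $x_r,x_{r-1},\dots,x_0$ with $x_{q-1}\in\Gamma_q(x_q)$ for all $q\in[r]$. By items 2 and 3, its edges get strictly lighter along the walk. If $x_r$ is an endpoint of some $e\in E_r$, then all its edges are lighter than $e$.

Let $R_r(v)$ be the set of last vertices of capped $r$-walks from $v$, so that $|R_r(v)|\le\delta^r$. For a vertex set $X$, let $R_{<r}(X)$ be the union of $R_q(x)$ over $x\in X$ and $0\le q<r$. Summing a geometric series gives
$$|R_{<r}(X)|\le2|X|\,\delta^{r-1}.\tag{1}$$

**Trimming the layers.** For an edge $e$, let $X_e$ be the set of endpoints of edges in $F_e$, excluding the two endpoints of $e$. Then $|X_e|\le2g$. Every edge of $F_e$ has both endpoints in $X_e\cup e$, and at least one in $X_e$.

We now discard the endpoints that can be reached from $X_e$. For $0\le r\le h$, define sets $S_r(v)$, and sets $S_r(v,e)$ for edges $e\ni v$, by
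$$
\begin{aligned}
S_0(v)&=\{v\},\\
S_r(v,e)&=S_r(v)\setminus\Big(R_{<r}(X_e)\cup\bigcup_{x\in X_e}S_r(x)\Big),\\
S_{r}(v)&=\bigcup_{a\in\Gamma_{r}(v)}S_{r-1}(a,va)\qquad(r\geq 1).
\end{aligned}
$$
By induction, $S_r(v)\subseteq R_r(v)$. Also $S_0(v,e)=\{v\}$, since $v\notin X_e$. The purpose of the trimming is the following fact.

**Fact 7.** *If $s\in S_r(v,e)$ and $s\in S_r(y)$ for some vertex $y$, possibly $y=v$, then every capped $r$-walk from $y$ to $s$ avoids $X_e$.*

*Proof.* Let the walk be $y=x_r,\dots,x_0=s$. If $y\in X_e$, then $s$ was removed from $S_r(v,e)$ as a member of $S_r(y)$. If $x_q\in X_e$ for some $q<r$, then $s$ was removed as a member of $R_q(x_q)$. ∎

We first show that different edges own different pairs.

**Lemma 8.** *Let $0\le i\le j\le h$ with $i+j\le k-1$. If $e=uv$ and $e'=u'v'$ are distinct edges of $E_j$, then*
$$S_i(u,e)\times S_j(v,e)\quad\text{and}\quad S_i(u',e')\times S_j(v',e')$$
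*are disjoint.*

*Proof.* By symmetry assume that $e$ is heavier than $e'$, and suppose $(s,t)$ lies in both sets. Take capped $i$-walks from $u$ and $u'$ to $s$, and capped $j$-walks from $v$ and $v'$ to $t$. Together with $e'$ they form a walk
$$u,\dots,s,\dots,u',v',\dots,t,\dots,v$$
of length $2i+2j+1\le2k-1$.

Since $e,e'\in E_j\subseteq E_i$, all its edges are lighter than $e$. By Fact 7 it avoids $X_e$, so it contains no edge of $F_e$. This contradicts the definition of $F_e$. ∎

It remains to show that trimming removes little. The next lemma is the heart of the argument. It uses the trimming of one layer to control overlaps in the layer above.

**Lemma 9.** *For $r\in[h]$ and distinct vertices $v,v'$, we have $|S_r(v)\cap S_r(v')|\le11g\,\delta^{r-1}$.*

*Proof.* For each $s\in S_r(v)\cap S_r(v')$, fix $a_s\in\Gamma_r(v)$ and $a'_s\in\Gamma_r(v')$ with
$$s\in S_{r-1}(a_s,va_s)\cap S_{r-1}(a'_s,v'a'_s).$$
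Fix also capped $(r-1)$-walks from $a_s$ and $a_s'$ to $s$. This gives a walk
$$W_s=(v,a_s,\dots,s,\dots,a'_s,v')$$
of length $2r$. Its halves are capped $r$-walks ending at $s$, so its heaviest edge is $va_s$ or $v'a_s'$.

Call $s$ *degenerate* if $a_s=a'_s$, or $a_s=v'$, or $a'_s=v$. A degenerate $s$ lies in $R_{r-1}(a)$, where $a$ is $v$, $v'$, or a common neighbor of the two. So at most $(g+2)\delta^{r-1}$ vertices are degenerate. If there are no others, we are done.

Otherwise, let $e$ be the heaviest edge on any walk $W_s$ with $s$ nondegenerate, and say it lies on $W_z$ with $z$ nondegenerate. By symmetry assume $e=va_z$. Let $P$ be $W_z$ without its first edge, a walk from $a_z$ to $v'$.

We claim that all edges of $P$ are lighter than $e$ and lie outside $F_e$. Since $z\in S_{r-1}(a_z,e)$ and $z\in S_{r-1}(a'_z)$, Fact 7 shows that the part of $P$ from $a_z$ to $a'_z$ avoids $X_e$. So the edges of this part lie outside $F_e$. Each is lighter than $va_z$ or $v'a'_z$, and hence lighter than $e$.

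The last edge of $P$ is $a'_zv'$. We just saw that $a'_z\notin X_e$, and $a'_z\notin e$ because $z$ is nondegenerate. So this edge is not in $F_e$ and is not $e$. By the choice of $e$, it is lighter than $e$. This proves the claim.

Now let $s$ be any nondegenerate vertex. If $W_s$ does not contain $e$, then $P$ followed by the reverse of $W_s$ is a walk from $a_z$ to $v$. Its length is $4r-1\le2k-1$, and its edges are lighter than $e$. It must contain an edge of $F_e$, and by the claim this edge lies on $W_s$.

In either case, $W_s$ has an edge with both endpoints in $X_e\cup e$. That edge is a step $x_qx_{q-1}$ of a capped $r$-walk ending at $s$. Therefore
$$s\in R_{q-1}(x_{q-1})\subseteq R_{<r}(X_e\cup e).$$
By (1), there are at most $(4g+4)\delta^{r-1}$ nondegenerate vertices. The total is at most $(5g+6)\delta^{r-1}\le11g\delta^{r-1}$. ∎

**Lemma 10.** *If $0\le r\le h$ and $v\in e\in E_r$, then*
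$$|S_r(v,e)|\ \ge\ \delta^r-26rg^2\delta^{r-1}\ \ge\ \delta^r/2 .$$

*Proof.* The second inequality holds because $r\le k/2$ and $\delta\ge26kg^2$. We prove the first by induction on $r$. The case $r=0$ is clear.

Let $r\ge1$. By Lemma 6, the set $\Gamma_r(v)$ has $\delta$ elements $a$, each with $va\in E_{r-1}$. Lemma 8, with $i=0$ and $j=r-1$, shows that the sets $S_{r-1}(a,va)$ are pairwise disjoint. By induction,
$$|S_r(v)|\ge\delta^r-26(r-1)g^2\delta^{r-1}.$$
Since $v\notin X_e$, Lemma 9 applies to $v$ and each $x\in X_e$. Together with (1), this gives
$$|S_r(v)\setminus S_r(v,e)|\le4g\,\delta^{r-1}+2g\cdot11g\,\delta^{r-1}\le26g^2\delta^{r-1}.$$
Subtracting completes the induction. ∎

Lemmas 8 and 10 now give the theorem.

*Proof of Theorem 5.* Let $i=k-1-h$, so that $0\le i\le h$. Name the endpoints of each $e\in E_h$ as $u$ and $v$ arbitrarily, and assign to $e$ the set $S_i(u,e)\times S_h(v,e)$.

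By Lemma 10, each of these sets has at least $\delta^{k-1}/4$ elements. By Lemma 8, they are pairwise disjoint. Hence $|E_h|\le4n^2/\delta^{k-1}\le4n^{1+1/k}$, and
$$|E(H)|\le4n^{1+1/k}+h\delta n=O(kn^{1+1/k}+k^2g^2n).\qquad∎$$

## 3 Building Emulators with Free Fault Tolerance

This section proves Theorem 2. Start with an empty graph $H$ on $V$, and scan the edges of $G$ in order of nondecreasing weight, breaking ties arbitrarily. Apply two tests to each edge $e$.

1. **Codegree test.** Discard $e$ if its endpoints can be named $u,v$ so that some $H$-neighbor $u'$ of $v$ has at least $f+1$ common $H$-neighbors with $u$.
2. **Path test.** Using BFS, repeatedly find a path in $H$ of length at most $2k-1$ between the endpoints of $e$ that is edge-disjoint from those already found. Discard $e$ if $f+1$ paths are found.

If $e$ survives both tests, add it to $H$, and let $F_e$ be the set of edges on the paths found. The path test is the one used by Dinitz and Robelle [DR20]. The algorithm is deterministic and runs in polynomial time.

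**Lemma 11.** *For $k\ge3$, the output $H$ is an $f$-EFT $(2k-1)$-emulator of $G$.*

*Proof.* Fix $F$ with $|F|\le f$. By summing along shortest paths of $G\setminus F$, it suffices to show that $\mathrm{dist}_{H^F}(u,v)\le(2k-1)w(e)$ for each edge $e=uv$ of $G\setminus F$. This is clear if $e\in E(H)$.

Suppose $e$ was discarded. Every edge that was in $H$ at that time has weight at most $w(e)$ in $G$. If such an edge is not in $F$, it also has weight at most $w(e)$ in $H^F$.

If the path test discarded $e$, then one of the $f+1$ edge-disjoint paths avoids $F$, and we are done.

If the codegree test discarded $e$, then one of $f+1$ edge-disjoint paths $u,x,u'$ avoids $F$. The edge $u'v$ of $H$ may have failed. However, $G\setminus F$ contains the path $u',x,u,v$, so $u'v$ has weight at most $3w(e)$ in $H^F$. The route $u,x,u',v$ in $H^F$ then has weight at most $5w(e)\le(2k-1)w(e)$. ∎

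**Lemma 12.** *Order the edges of $H$ by insertion time. Then $H$ is $(k,(2k-1)f)$-blocked, and its codegrees are at most $f+1$.*

*Proof.* The set $F_e$ consists of at most $f$ paths of length at most $2k-1$. Any walk of length at most $2k-1$ between the endpoints of $e$ that uses only earlier edges contains a path between them. This path meets $F_e$, since otherwise the path test would have continued.

Suppose $u$ and $u'$ have $f+2$ common neighbors. Consider the last inserted edge among those joining $u$ and $u'$ to these neighbors. By symmetry, say it is $uv$. When $uv$ was scanned, $u'$ was already adjacent to $v$ and had $f+1$ common neighbors with $u$. So the codegree test would have discarded $uv$, a contradiction. ∎

Theorem 5 now gives $|E(H)|=O(kn^{1+1/k}+k^4f^2n)$, which already proves $c_k\ge1/(2k)$. To make the dependence on $f$ linear, we add a subsampling step of the kind used in [BP19].

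*Proof of Theorem 2.* Let $g=(2k-1)f$ and $\gamma=\max\{n^{1/(2k)},\log n\}$. Since $\gamma^2=O_k(n^{1/k})$, Theorem 5 finishes the proof when $g\le\gamma$.

Otherwise, keep each edge of $H$ independently with probability $p=\gamma/g$, and call the result $H'$. The sets $F_e\cap E(H')$ serve as blocking sets for $H'$. The size of each such set, and each codegree in $H'$, is a sum of independent indicators with mean at most $\gamma$.

By the Chernoff bound, each of these at most $n^2$ quantities reaches $6\gamma$ with probability at most $2^{-6\gamma}\le n^{-6}$. If none does, Theorem 5 gives $|E(H')|=O_k(n^{1+1/k})$. Therefore
$$p\,|E(H)|=\mathbb E\,|E(H')|\le O_k(n^{1+1/k})+n^{-4}\cdot n^2 .$$
Dividing by $p$ gives $|E(H)|=O_k(fn^{1+1/(2k)})$. Correctness is Lemma 11. ∎

Only the codegree test uses the reweighting of failed edges. Without that test, the algorithm outputs an $f$-EFT spanner: a subgraph $H$ such that $H\setminus F$ is a $(2k-1)$-spanner of $G\setminus F$ whenever $|F|\le f$. This subgraph is still blocked, so Theorem 5 also yields the following.

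**Corollary 13.** *For fixed $k\ge2$, every $n$-node weighted graph with all codegrees at most $\lambda$ has an $f$-EFT $(2k-1)$-spanner with $O_k(n^{1+1/k}+(f+\lambda)^2n)$ edges.*

## 4 A Matching Threshold for Stretch 5

This section proves Theorem 3. We need the following graphs, which are constructed in Appendix A.

**Fact 14.** *Let $q\ge2$ and $1\le\mu\le q$ be powers of two. There is a $q$-regular bipartite graph $T(q,\mu)$ with $q^3/\mu$ vertices on each side that has no $4$-cycle, and in which any two vertices are joined by at most $\mu$ paths of length $3$.*

We use four immediate consequences.

- Two distinct vertices are joined by at most one $2$-walk, and a vertex is joined to itself by $q$ of them.
- Two nonadjacent vertices are joined by at most $\mu$ walks of length $3$.
- Two adjacent vertices are joined by at most $2q$ walks of length $3$, and each of these uses the same edge twice in a row.
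- The graph $T(q,1)$ has no cycle of length at most $6$.

**Constructing the graph.** Let $A=T(q^2,1)$ and $B=T(q,\mu)$. The vertices of $G$ are the pairs $(a,b)$ in which $a\in V(A)$ and $b\in V(B)$ are both on the left or both on the right. Two vertices are adjacent if they are adjacent in both coordinates.

An edge of $G$ is thus a pair $(\alpha,\beta)\in E(A)\times E(B)$, and a walk in $G$ is determined by its projections to $A$ and $B$. The graph $G$ is bipartite, with $2q^9/\mu$ vertices and $m=q^{12}/\mu$ edges.

**Lemma 15.** *If $f\ge33\mu q^2$, then every $f$-EFT $5$-emulator of $G$ has at least $m/2$ edges.*

*Proof.* For an edge $e=(\alpha,\beta)$, let $D_e$ consist of:

- all edges $(\alpha,\beta')$ such that $\beta'\ne\beta$ lies on a $5$-walk in $B$ between the endpoints of $\beta$;
- all edges $(\alpha',\beta)$ such that $\alpha'\ne\alpha$ shares a vertex with $\alpha$.

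Shorter walks between the endpoints of $\beta$ can be padded to length $5$, so their edges are covered too. In particular, $D_e$ contains every edge that shares a vertex with $e$ and agrees with $e$ in exactly one coordinate.

**Claim 16.** *We have $|D_e|\le27\mu q^2$. Every walk in $G\setminus D_e$ of length at most $5$ between the endpoints of $e$ uses $e$.*

*Proof.* Write $\beta=bb'$, and split a $5$-walk from $b$ to $b'$ after its second step. At most $2q$ of the $q^2$ initial $2$-walks end at a neighbor of $b'$, and each of these has at most $2q$ completions. Every other initial $2$-walk has at most $\mu$ completions. So there are at most $(\mu+4)q^2$ such $5$-walks, and they contain at most $25\mu q^2$ edges. There are fewer than $2q^2$ choices of $\alpha'$. This proves the size bound.

Now take a walk in $G\setminus D_e$ of length at most $5$ between the endpoints of $e$. Its projection to $A$ uses $\alpha$, because $A$ has no cycle of length at most $6$. At that step the walk uses an edge $(\alpha,\beta')$, where $\beta'$ lies on its projection to $B$. This edge is not in $D_e$, so $\beta'=\beta$. ∎

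**Counting witnesses.** An emulator edge might still stand in for a short path through $e$. Call $(P,e)$ a ***witness*** if $P$ is a path in $G$ of length $2$ or $3$ that contains $e$ and avoids $D_e$.

**Claim 17.** *For any distinct $s,t\in V(G)$, there are at most $6\mu q^2$ witnesses $(P,e)$ in which $P$ joins $s$ and $t$.*

*Proof.* Suppose $s$ and $t$ are on the same side. They differ in some coordinate, so they are joined by at most $q^2$ paths of length $2$. This gives at most $2q^2$ witnesses.

Suppose they are on opposite sides and nonadjacent. If their $A$-coordinates are adjacent, then their $B$-coordinates are not, and there are at most $2q^2\cdot\mu$ paths of length $3$. Otherwise there are at most $1\cdot2q$ such paths. Each path gives at most three witnesses.

Finally, suppose $s$ and $t$ are adjacent, and let $P$ have edges $(\alpha_1,\beta_1),(\alpha_2,\beta_2),(\alpha_3,\beta_3)$. Both projections join adjacent vertices, so $\alpha_2\in\{\alpha_1,\alpha_3\}$ and $\beta_2\in\{\beta_1,\beta_3\}$. Consecutive edges of $P$ are distinct, so either $\alpha_1=\alpha_2$ and $\beta_2=\beta_3$, or $\beta_1=\beta_2$ and $\alpha_2=\alpha_3$.

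Thus any two consecutive edges of $P$ agree in exactly one coordinate. It follows that $P$ meets $D_e$ for every edge $e$ of $P$, and there are no witnesses. ∎

**Choosing the faults.** Let $H$ be any graph on $V(G)$ with fewer than $m/2$ edges. Call a witness *active* if the ends of its path form an edge of $H$. By Claim 17, there are fewer than $3\mu q^2m$ active witnesses.

More than $m/2$ edges of $G$ are missing from $H$. So some missing edge $e=uv$ has fewer than $6\mu q^2$ active witnesses $(P,e)$. Let $F$ consist of $D_e$ together with one edge other than $e$ from each of these paths. Then $|F|\le33\mu q^2$ and $e\notin F$.

Suppose that $H^F$ has a $u$–$v$ route of weight at most $5$. Replace each of its edges by a shortest path in $G\setminus F$. By Claim 16, the resulting walk uses $e$. So some edge $st$ of the route, traversed from $s$ to $t$, is replaced by a path $P$ containing $e$.

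Write $d$ for distance in $G\setminus F$. The length of $P$ satisfies $|P|=d(s,t)\le d(s,u)+1+d(v,t)$. Hence
$$5\ \ge\ d(u,s)+|P|+d(t,v)\ \ge\ 2|P|-1,$$
which gives $|P|\le3$. Also $|P|\ge2$, because $uv\notin E(H)$.

So $(P,e)$ is an active witness. Then $F$ contains an edge of $P$, which is a contradiction. Therefore $\mathrm{dist}_{H^F}(u,v)>5$ while $d(u,v)=1$, and $H$ is not an $f$-EFT $5$-emulator. ∎

It remains to choose the parameters.

*Proof of Theorem 3.* Let $q$ be the largest power of two that is at most $(nf)^{1/11}/6$. Since $n\le f^{9/2}$, we have $q^2\le f/36$. So we may let $\mu\ge1$ be the largest power of two that is at most $\min\{q,\,f/(33q^2)\}$.

We check that $G$ has at most $n$ vertices. If $\mu=q$, it has $2q^8\le n$ vertices, because $nf\le n^{11/8}$. Otherwise $\mu>f/(66q^2)$, and it has fewer than $132q^{11}/f\le n$ vertices.

Pad $G$ to $n$ vertices with isolated vertices, which emulators cannot use. By Lemma 15, every $f$-EFT $5$-emulator has at least
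$$\frac{q^{12}}{2\mu}\ \ge\ \frac{33\,q^{14}}{2f}\ =\ \Omega\big(f^{3/11}n^{14/11}\big)$$
edges. ∎

## A Quotients of Wenger Graphs

*Proof of Fact 14.* Let $\mathbb F$ be the field of order $q$, and let $U$ be an additive subgroup of order $\mu$. Each side of $T(q,\mu)$ is a copy of $\mathbb F\times\mathbb F\times(\mathbb F/U)$. We call the vertices on one side *points* and those on the other *lines*. The point $(x,y,z)$ is adjacent to the line $(a,b,c)$ when
$$y=ax+b\ \text{ in }\mathbb F\qquad\text{and}\qquad z=a^2x+c\ \text{ in }\mathbb F/U .$$
For $\mu=1$ this is a Wenger graph [Wen91]. A point has exactly one neighbor for each value of $a$, and a line has exactly one neighbor for each value of $x$. So the graph is $q$-regular.

Fix a point $p=(x,y,z)$ and a line $\ell=(a,b,c)$, and consider a path $p,\ell',p',\ell$. It is determined by the first coordinates $a'$ of $\ell'$ and $x'$ of $p'$. Since $\ell'\ne\ell$ and $p'\ne p$, we have $a'\ne a$ and $x'\ne x$. The three adjacencies give
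$$\eta:=y-ax-b=(a'-a)(x-x')\ne0$$
and
$$z-a^2x-c=(a'^2-a^2)(x-x')=(a'+a)\,\eta\quad\text{in }\mathbb F/U .$$

Since $\eta\ne0$, the vertices $p$ and $\ell$ are not adjacent. So the graph has no $4$-cycle.

The second equation puts $(a'+a)\eta$ in a coset of $U$ that depends only on $p$ and $\ell$. This leaves at most $\mu$ choices for $a'$, and the first equation then determines $x'$. So at most $\mu$ paths of length $3$ join $p$ and $\ell$. ∎
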